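# Lossy Gossip Needs Superquadratically Many Calls: Temporal Graph Realization under Weighted Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large a temporal graph must be in order to realize a prescribed matrix of minimum path costs. The temporal graph is a sequence of weighted undirected edges, called calls, and a path has to use its calls in the order of the sequence. The realizable $n\times n$ matrices form the lossy gossip monoid of Brouwer, Draisma, and Frenk [Discrete Comput. Geom. '15], who proved that this monoid is a polyhedral fan of dimension $\binom n2$. They conjectured that $\binom n2$ calls realize each of its elements, and that the fan is pure and connected in codimension one. We disprove both conjectures. First, we construct matrices for which every realization has $\Omega(n^{7/3})$ calls. This is in contrast to earliest arrival times and to reachability, where a quadratic number of calls always suffices. Second, we show that the fan has maximal cones of dimension only $O(n^{3/2})$. Both results rest on one gadget, which forces a clock onto the vertices of every realization and makes all shortcuts incompatible with the matrix.

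**Keywords:** temporal graph realization, shortest temporal paths, lossy gossip monoid, min-plus products, polyhedral fans

## 1 Introduction

The realization of distance matrices by graphs goes back to Hakimi and Yau [9]. In a static weighted graph, the size of a realization is never an obstacle, since one edge per pair of vertices realizes any finite metric. In a *temporal graph*, an edge may appear many times and a path has to respect the order of these appearances, so it is much less clear how many appearances are needed. Realization problems for temporal graphs were studied by Klobas, Mertzios, Molter, and Spirakis [11] for fastest paths, by Erlebach, Michail, and Morawietz [7] for reachability, and by Cauvi, Morawietz, and Viennot [4] for foremost, fastest, and shortest paths. For foremost paths, that is, for earliest arrival times, the size question has a sharp answer: $n^2$ time labels always suffice, and $\Omega(n^2)$ may be necessary [4]. A related line of work minimizes the number of temporal edges when paths are only requested and never forbidden [1, 2].

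The version with edge weights is not considered in [4], but it was introduced earlier in a different language. Brouwer, Draisma, and Frenk [3] consider gossip over lossy phone lines. Each *call* joins two vertices and has a nonnegative weight, and the cost of a path is the sum of its weights. This leads to the following problem.

> **Lossy Gossip Realization**
> **Input:** An $n\times n$ matrix $D$ and a number $k$.
> **Question:** Is there a sequence of at most $k$ calls such that, for all vertices $u$ and $v$, a cheapest temporal path from $u$ to $v$ has cost $D_{uv}$?

The realizable matrices form the *lossy gossip monoid* $G_n$. It is also the monoid generated by the metrics on $n$ points, with infinite distances allowed, under min-plus multiplication. The least number of calls that realizes $D\in G_n$ is the *length* of $D$. Using the tropical geometry of the orthogonal group, Brouwer et al. showed that $G_n$ is a polyhedral fan of dimension $\binom n2$. They verified the following two statements for $n\le 5$ and conjectured them for all $n$ [3, after Theorems 1.2 and 1.3].

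- **Length conjecture.** Every element of $G_n$ has length at most $\binom n2$.
- **Purity conjecture.** The fan $G_n$ is pure and connected in codimension one.

The first conjecture is supported by the dimension count, and also by ordinary gossip: if all weights are zero, then $\binom n2$ calls always suffice [3, Corollary 1.5]. In general, the length is at most $n^2(n-1)/2$ [3, Lemma 2.4]. There are sequences of $\binom{n+1}3$ calls from which no call can be deleted [3, Lemma 2.5]. This gives no lower bound on the length, since a different and shorter sequence may have the same matrix. Later work showed that membership in the ordinary gossip monoid is NP-complete [8] and studied the identities of $G_n$ [10]. To our knowledge, both conjectures have remained open, and no element of length more than $\binom n2$ was known.

**Our Results.** We show that both conjectures are false.

1. In Section 3 we present a clock gadget. It takes a call sequence whose vertices are arranged in layers and adds auxiliary vertices to it. In *every* realization of the resulting matrix, no cheap call can skip a layer. This remains true if the matrix is slightly perturbed.
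2. In Section 4 we show that some elements of $G_n$ have length $\Omega(n^{7/3})$. Thus the length conjecture fails by a polynomial factor. The entries of our matrices are polynomially bounded integers, while realizations may use arbitrary pairs of vertices and arbitrary nonnegative real weights.
3. In Section 5 we show that $G_n$ has a maximal cone of dimension $O(n^{3/2})$. For $n\ge 4000$, the fan is therefore neither pure nor connected in codimension one.

Section 6 lists the questions that remain, among them the exact order of the maximum length.

Our starting point is the *edge compatibility* of Cauvi et al. [4]: a temporal edge can only occur in a realization if combining it with paths that must be present beats no entry of the matrix. For foremost paths, the matrix tells at which time these paths are present, and so the test yields a small realization. A matrix of costs contains no times. Our gadget supplies them, and the same test then shows that a shortcut is incompatible at every position of the sequence. We also borrow the *time blocks* that [4] uses for fastest paths, and we separate the blocks by weights instead of by waiting times. Forcing the order of edges through forbidden paths appears in [7], where a single edge is shown to need $\Omega(n)$ labels. Finally, the static graph in Section 4 is not new. It is the point–line grid of Elekes [6], and the use of lines as unique shortest paths follows the lower bounds of Coppersmith and Elkin [5] for distance preservers.

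## 2 Preliminaries

For integers $i\le j$, we write $[i,j]$ for $\{i,i+1,\dots,j\}$.

**Calls.** Let $V$ be a set of $n$ vertices. A *call* $c$ consists of two distinct vertices and a *weight* $w(c)\in[0,\infty)$. A *call sequence* $\sigma$ is a finite list of calls. The same pair may be called repeatedly, and calls at different positions are regarded as different. We write $c\prec c'$ if $c$ comes before $c'$.

**Temporal paths.** A *temporal walk* from $v_0$ to $v_k$ consists of calls $c_1\prec\dots\prec c_k$, where $c_i$ joins $v_{i-1}$ and $v_i$. Its *cost* is $w(c_1)+\dots+w(c_k)$. It is a *temporal path* if its vertices are distinct. Removing loops from a walk does not increase its cost. The *matrix of* $\sigma$ has as its $(u,v)$-entry the minimum cost of a temporal path from $u$ to $v$. This entry is $0$ if $u=v$, and $\infty$ if there is no such path. If $D$ is the matrix of $\sigma$, then $\sigma$ is a *realization* of $D$.

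**The lossy gossip monoid.** Associate with a call of weight $a$ between $u$ and $v$ the matrix with $0$ on the diagonal, $a$ at positions $(u,v)$ and $(v,u)$, and $\infty$ elsewhere. The matrix of $\sigma$ is the min-plus product of the matrices of its calls. Hence, the realizable matrices are exactly the elements of $G_n$ [3, Lemma 2.1]. We let $\operatorname{len}(D)$ denote the least number of calls in a realization of $D$.

**Fans.** The matrices of $G_n$ with finite entries form the support of a finite polyhedral fan of dimension $\binom n2$ [3, Theorem 1.1 and Section 2]. This is the only external result that our proofs use. A fan is *pure* if all its maximal cones have the same dimension. It is *connected in codimension one* if any two maximal cones are linked by a chain of maximal cones in which consecutive cones have a common facet. The second property implies the first.

**Compatibility.** The following is the weighted counterpart of edge compatibility in [4]. A call $c$ of a sequence is *compatible* with a matrix $D$ if, for all vertices $x$ and $y$, every temporal walk from $x$ to $y$ through $c$ has cost at least $D_{xy}$. All calls of a realization of $D$ are compatible with $D$. In particular, a call between $u$ and $v$ in such a realization has weight at least $\max(D_{uv},D_{vu})$.

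## 3 Clocks

In this section we describe the gadget behind both counterexamples.

**Definition 1 (Clocked sequence).** Let $L,T\ge1$ and $\Lambda\ge L+1$ be integers, and let $H:=2(L+1)\Lambda$. A *clocked sequence* has two kinds of vertices. The *core vertices* are partitioned into nonempty *layers* $V_0,\dots,V_L$. The *guards* are

$$X_l,\ Y_l\quad(l\in[0,T+L]),\qquad R_k\quad(k\in[-L,T]),$$

and any number of *extra guards*. The sequence has the form

$$\text{gap }0,\ \text{step }1,\ \text{gap }1,\ \dots,\ \text{step }T,\ \text{gap }T,\ \text{final calls}.$$

- Step $\tau$ consists of *core calls*. Each has weight at least $\Lambda$ and joins $V_{i-1}$ and $V_i$ for some $i\equiv\tau \pmod 2$.
- Gap $\tau$ consists of *guard calls*. Every core vertex $v\in V_i$ calls, in this order, $X_{\tau+i}$ with weight $H+L-i$, then $R_{\tau-i}$ with weight $H$, and then $Y_{\tau+i}$ with weight $H+i$. In addition, extra guards may call core vertices with weight $H$.
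- There is one *final call* of weight $3H$ for every pair of vertices.

Throughout this section, $\sigma$ is a clocked sequence and $D$ is its matrix. A matrix $D'\in G_n$ is *close* to $D$ if $|D'_{uv}-D_{uv}|\le 1/4$ for all $u$ and $v$. A call is *light* if its weight is at most $H/2$. We show that every realization inherits the layer structure of $\sigma$.

**Theorem 1.** *Let $\sigma'$ be a realization of a matrix that is close to $D$. Then every light call of $\sigma'$ joins two core vertices in the same layer or in consecutive layers. Moreover, each light call between different layers can be given a* tick *in $[0,T-1]$ such that the following holds for any two such calls, $c$ between $u$ and $v$, and $c'$ between $v$ and $u'$.*

1. *If $\operatorname{tick}(c)<\operatorname{tick}(c')$, then $c\prec c'$.*
2. *If $u,v,u'$ lie in three different layers, $c\prec c'$, and $w(c)+w(c')\le H/2$, then $\operatorname{tick}(c)<\operatorname{tick}(c')$.*

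The reason is that information in the core of $\sigma$ moves by at most one layer per step. The guards $R_k$ travel up the layers at exactly this speed, and the guards $X_l$ and $Y_l$ travel down at this speed. A call that skips a layer works in both directions at once. Wherever it is placed, it moves information too fast in at least one direction, and the guards traveling in that direction detect this.

### 3.1 Entries of the matrix

We call an ordered pair $(x,y)$ *blocked* if $D_{xy}=3H$. We use three observations about $\sigma$.

- **(O1)** All off-diagonal entries of $D$ lie between $\Lambda$ and $3H$. Those in the row or column of a guard are at least $H$.
- **(O2)** Suppose that $x\ne y$, that at least one of them is a guard, and that $(x,y)$ is not blocked. Then a cheapest temporal path from $x$ to $y$ contains no final call and has no guard as an inner vertex. Indeed, an inner guard would give the path three guard calls.
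- **(O3)** During one step, a walk of core calls stays within two consecutive layers. Hence, if it is in $V_i$ in gap $\tau$ and later in $V_{i'}$ in gap $\tau'$, then $\tau'-\tau\ge|i'-i|$. Equivalently, $\tau-i\le\tau'-i'$ and $\tau+i\le\tau'+i'$.

**Lemma 1.** *Let $i\in[0,L]$, $v\in V_i$, and $\tau\in[0,T]$.*

- *(a) The pair $(R_k,R_{k'})$ is blocked if $k>k'$, and $(X_l,Y_{l'})$ is blocked if $l>l'$.*
- *(b) The following pairs are blocked: $(v,R_k)$ for $k<-i$, $(R_k,v)$ for $k>T-i$, $(v,Y_l)$ for $l<i$, and $(X_l,v)$ for $l>T+i$.*
- *(c) $D_{R_{\tau-i},X_{\tau+i}}\ge 2H+L-i+1$ and $D_{Y_{\tau+i},R_{\tau-i}}\ge 2H+i+1$.*

**Proof.** Whenever $R_k$ makes a guard call, the index of the gap minus the index of the layer equals $k$. Whenever $X_l$ or $Y_l$ makes one, the sum of these indices equals $l$. Thus (a) follows from (O2) and (O3). So does (b), since a path that starts in $v$ is in $V_i$ at the beginning of gap $0$, and a path that ends in $v$ is in $V_i$ at the end of gap $T$.

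For (c), both bounds are at most $2H+L+1\le3H$. They thus hold for blocked pairs, and also for paths that contain a core call, which cost at least $2H+\Lambda$. By (O2), it remains to consider paths of two guard calls through a single core vertex $v'\in V_{i'}$. This vertex calls $R_{\tau-i}$ in gap $\tau-i+i'$, and it calls $X_{\tau+i}$ and $Y_{\tau+i}$ in gap $\tau+i-i'$. Within a gap, its calls come in the order $X,R,Y$. Hence, a path from $R_{\tau-i}$ through $v'$ to $X_{\tau+i}$ requires $i'<i$, and its cost is $2H+L-i'\ge 2H+L-i+1$. A path from $Y_{\tau+i}$ through $v'$ to $R_{\tau-i}$ requires $i'>i$, and its cost is $2H+i'\ge2H+i+1$. ∎

### 3.2 Compatible calls

Let $\sigma'$ be a realization of a matrix $D'$ that is close to $D$. We first show that $\sigma'$ contains all guard calls of $\sigma$.

**Lemma 2.** *For each guard call of $\sigma$, say of weight $a$ between a guard $h$ and a core vertex $v$, the sequence $\sigma'$ contains a call between $h$ and $v$ of weight at most $a+1/4$. If $D'=D$, it contains one of weight at most $a$.*

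**Proof.** Consider a cheapest temporal path from $h$ to $v$ in $\sigma'$. Its cost is $D'_{hv}\le a+1/4\le H+L+1/4$, and it is at most $a$ if $D'=D$. By (O1) and compatibility, its first call has weight at least $H-1/4$, and any further call has weight at least $\Lambda-1/4\ge L+3/4$. Thus the path consists of a single call. ∎

For each guard call of $\sigma$, we fix one such call of $\sigma'$ and refer to it as the *copy* of the guard call. For $v\in V_i$, we let $X[v,\tau]$, $R[v,\tau]$, and $Y[v,\tau]$ denote the copies of the calls that $v$ makes in gap $\tau$ to $X_{\tau+i}$, $R_{\tau-i}$, and $Y_{\tau+i}$, respectively.

**Lemma 3.** *If $(x,y)$ is blocked, then $\sigma'$ has no temporal walk from $x$ to $y$ that consists of at most two copies and of further calls of total weight at most $H/2$.*

**Proof.** Since $H/2=(L+1)\Lambda\ge 2L+2$, such a walk has cost at most $2(H+L+1/4)+H/2<3H-1/4\le D'_{xy}$. ∎

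Next, we show that the copies at each core vertex come in the intended order.

**Lemma 4.** *For every core vertex $v$, we have $X[v,\tau]\prec R[v,\tau]\prec Y[v,\tau]$ for all $\tau\in[0,T]$, and $R[v,\tau]\prec R[v,\tau+1]$ for all $\tau\in[0,T-1]$.*

**Proof.** Let $v\in V_i$. If $R[v,\tau]\prec X[v,\tau]$, these two calls form a path from $R_{\tau-i}$ to $X_{\tau+i}$ of cost at most $2H+L-i+1/2$. By Lemma 1(c), the corresponding entry of $D'$ is at least $2H+L-i+3/4$, a contradiction. In the same way, $Y[v,\tau]\prec R[v,\tau]$ would give a path of cost at most $2H+i+1/2$ for an entry that is at least $2H+i+3/4$. Finally, $R[v,\tau+1]\prec R[v,\tau]$ would give a path from $R_{\tau+1-i}$ to $R_{\tau-i}$, which contradicts Lemma 1(a) and Lemma 3. ∎

**Proof of Theorem 1.** By (O1), every call of $\sigma'$ at a guard has weight at least $H-1/4$ and is not light. Now let $c$ be a light call between $u\in V_i$ and $v\in V_j$ with $i<j$.

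We first show that $c$ occurs while the clocks of $u$ and $v$ are running. Each order in the left column below creates a walk for a pair that is blocked by Lemma 1(b). It is thus excluded by Lemma 3, and the right column follows with Lemma 4.

| Excluded order | Blocked pair | Consequence |
|---|---|---|
| $c\prec R[v,0]$ | $(u,R_{-j})$ | $R[v,0]\prec c$ |
| $c\prec Y[u,0]$ | $(v,Y_i)$ | $R[u,0]\prec c$ |
| $R[u,T]\prec c$ | $(R_{T-i},v)$ | $c\prec R[u,T]$ |
| $X[v,T]\prec c$ | $(X_{T+j},u)$ | $c\prec R[v,T]$ |

By Lemma 4, there are therefore unique $\tau_u,\tau_v\in[0,T-1]$ with

$$R[u,\tau_u]\prec c\prec R[u,\tau_u+1]\qquad\text{and}\qquad R[v,\tau_v]\prec c\prec R[v,\tau_v+1].$$

We now test the compatibility of $c$ in both directions. The calls $R[u,\tau_u],\,c,\,R[v,\tau_v+1]$ form a temporal walk from $R_{\tau_u-i}$ to $R_{\tau_v+1-j}$. By Lemma 4, the calls $X[v,\tau_v],\,c,\,Y[u,\tau_u+1]$ form a temporal walk from $X_{\tau_v+j}$ to $Y_{\tau_u+1+i}$. By Lemma 3, neither pair is blocked, so Lemma 1(a) gives

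$$\tau_u-i\le\tau_v+1-j\qquad\text{and}\qquad\tau_v+j\le\tau_u+1+i.$$

That is, $|\tau_u-\tau_v|\le1-(j-i)$. Hence $j=i+1$ and $\tau_u=\tau_v$. We define $\operatorname{tick}(c)$ as this common value.

It remains to prove the two properties. Let $c$, $c'$, $u$, $v$, and $u'$ be as in the statement, and let $\tau$ and $\tau'$ be the ticks of $c$ and $c'$. If $\tau<\tau'$, then $c\prec R[v,\tau+1]\preceq R[v,\tau']\prec c'$. This proves the first property.

For the second, suppose that $u\in V_i$ and $u'\in V_{i+2}$. The walk $R[u,\tau],\,c,\,c',\,R[u',\tau'+1]$ shows, as above, that $\tau-i\le\tau'+1-(i+2)$. If instead $u\in V_{i+2}$ and $u'\in V_i$, the walk $X[u,\tau],\,c,\,c',\,Y[u',\tau'+1]$ shows that $\tau+i+2\le\tau'+1+i$. In both cases, $\tau<\tau'$. ∎

## 4 Long realizations

In this section we disprove the length conjecture.

**Theorem 2.** *For every $n\ge1408$, there is a matrix $D\in G_n$ whose entries are integers bounded by a polynomial in $n$ and for which*

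$$\operatorname{len}(D)\ \ge\ \big\lfloor (n/22)^{1/3}\big\rfloor^{7}=\Omega(n^{7/3}).$$

*In particular, $\operatorname{len}(D)>\binom n2$ for every $n\ge4\cdot10^8$.*

We obtain this from a general transformation of static graphs with many unique shortest paths.

**Definition 2 (Path system).** Let $\Gamma$ be a graph with nonnegative integer edge weights $\gamma$. Suppose that its vertices are partitioned into layers $Z_0,\dots,Z_r$, where $r\ge1$, and that all edges join consecutive layers. A *forward path* is a path from $Z_0$ to $Z_r$ with one vertex in each layer. A *path system* in $\Gamma$ is a list $\pi_0,\dots,\pi_{N-1}$ of $N\ge 1$ forward paths such that each $\pi_j$ is the unique forward path of minimum weight between its endpoints.

**Proposition 1.** *Suppose that $\Gamma$ has $\nu$ vertices and a path system of $N$ paths that together cover $m$ edges. Then, for every $n\ge\nu+19N+6r+7$, there is a matrix $D\in G_n$ with $\operatorname{len}(D)\ge Nm$.*

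**Proof.** Let $a_j\in Z_0$ and $b_j\in Z_r$ be the endpoints of $\pi_j$. The indices $j$ and $k$ always range over $[0,N-1]$.

**Construction.** Let $C$ be one more than the total weight of $\Gamma$. We set

$$K:=CN,\quad L:=r+3,\quad \Lambda:=32N^2K+L,\quad B:=2N-2,\quad T:=2B+L.$$

For $\beta\in[0,B]$, we define

$$f_j(\beta):=K(\beta-2j-2N)^2\qquad\text{and}\qquad g_k(\beta):=K(\beta-2k+2N)^2.$$

All these values are multiples of $K$ and are at most $K(4N-2)^2$. On $[0,B]$, the function $f_j$ is strictly decreasing and $g_k$ is strictly increasing. Since

$$f_j(\beta)+g_k(\beta)=2K(\beta-j-k)^2+2K(j-k+2N)^2,$$

the sum $f_j+g_k$ has its unique minimum at $\beta=j+k$.

We now define a clocked sequence $\sigma$ with parameters $L$, $T$, and $\Lambda$. Its layers are

$$V_0:=\{s_0,\dots,s_{N-1}\},\qquad V_{i+1}:=Z_i\ \ (i\in[0,r]),$$
$$V_{L-1}:=\{z_0,\dots,z_{N-1}\},\qquad V_L:=\{t_0,\dots,t_{N-1}\}.$$

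The core calls are grouped into *time blocks* $\beta\in[0,B]$. The calls of block $\beta$ between $V_{i-1}$ and $V_i$ are placed in step $2\beta+i$, and they are the following.

| $i$ | Calls | Weight |
|---|---|---|
| $1$ | $\{s_j,a_j\}$ for every $j$ | $\Lambda+f_j(\beta)$ |
| $2,\dots,L-2$ | every edge $e$ of $\Gamma$ between $V_{i-1}$ and $V_i$ | $\Lambda+\gamma(e)$ |
| $L-1$ | $\{b_j,z_j\}$ for every $j$ | $\Lambda+C(N-1-j)$ |
| $L$ | $\{z_j,t_k\}$ for all $j,k$ with $j+k=\beta$ | $\Lambda+g_k(\beta)$ |

For each $\beta\in[0,B]$, there are two extra guards $p_\beta$ and $q_\beta$. The guard $p_\beta$ calls all of $V_1$ in gap $2\beta$, just before the first step of block $\beta$. The guard $q_\beta$ calls all of $V_{L-1}$ in gap $2\beta+L$, just after the last step of block $\beta$.

So far, the number of vertices is

$$(\nu+3N)+2(B+1)+3(T+L+1)=\nu+19N+6r+7.$$

We reach $n$ vertices by adding extra guards that only take part in final calls. Let $D$ be the matrix of $\sigma$.

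**Intuition.** The weights make it cheapest to travel from $s_j$ to $t_k$ along $\pi_j$ in block $j+k$. Another realization might try to save calls in two ways. It could replace a long path by a direct call, which is ruled out by Theorem 1. It could also use one traversal of $\pi_j$ for several targets $t_k$. This is ruled out by the guards $p_\beta$ and $q_\beta$, which tie each pair $(s_j,t_k)$ to its own block. Hence, every edge of $\pi_j$ has to be called $N$ times.

**Correctness.** Following $s_j,\pi_j,z_j,t_k$ in block $j+k$ shows that $D_{s_jt_k}\le U_{jk}$, where

$$U_{jk}:=L\Lambda+f_j(j+k)+g_k(j+k)+\gamma(\pi_j)+C(N-1-j).$$

Since $\gamma(\pi_j)<C$, we have $\gamma(\pi_j)+C(N-1-j)<K$. Together with $2(4N-2)^2+1\le 32N^2$, this gives

$$U_{jk}\ <\ L\Lambda+f_j(j+k)+g_k(j+k)+K\ <\ (L+1)\Lambda\ =\ H/2.\tag{1}$$

We first determine what the matrix says about the extra guards.

**Claim 1.**

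- *(a) The pair $(s_j,p_0)$ is blocked, and $D_{s_j,p_{\beta+1}}\ge H+\Lambda+f_j(\beta)$ for $\beta\in[0,B-1]$.*
- *(b) The pair $(q_B,t_k)$ is blocked, and $D_{q_{\beta-1},t_k}\ge H+\Lambda+g_k(\beta)$ for $\beta\in[1,B]$.*
- *(c) The pair $(p_{\beta'},q_\beta)$ is blocked if $\beta'>\beta$.*

*Proof.* The bounds in (a) and (b) are less than $3H$, so by (O2) it suffices to consider paths without final calls and without inner guards.

Such a path from $s_j$ to $p_{\beta+1}$ starts with a core call at $s_j$ and ends with a guard call in gap $2\beta+2$. The core call thus belongs to a block of index at most $\beta$ and has weight at least $\Lambda+f_j(\beta)$. For $p_0$, there is no such path, as no core call precedes gap $0$. This proves (a).

Likewise, such a path from $q_{\beta-1}$ to $t_k$ starts with a guard call in gap $2\beta-2+L$. It ends with a core call at $t_k$ from a block of index at least $\beta$, which has weight at least $\Lambda+g_k(\beta)$. No core call follows the guard calls of $q_B$. This proves (b).

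Finally, such a path from $p_{\beta'}$ to $q_\beta$ is in $V_1$ in gap $2\beta'$ and in $V_{L-1}$ in gap $2\beta+L$. Step $2\beta'+1$ is odd and contains no call between $V_1$ and $V_2$. After this step, the path still has to climb at least $L-2$ layers. Hence $2\beta+L\ge(2\beta'+1)+(L-2)$ by (O3), and so $\beta\ge\beta'$. ◁

Now let $\sigma'$ be an arbitrary realization of $D$. We fix copies as in Lemma 2. The copies of the calls of $p_\beta$ and $q_\beta$ have weight at most $H$. For all $j$ and $k$, we also fix a cheapest temporal path $P_{jk}$ from $s_j$ to $t_k$ in $\sigma'$.

**Claim 2.** *The path $P_{jk}$ visits exactly $s_j$, the vertices of $\pi_j$, $z_j$, and $t_k$, in this order. Its first call comes after the copy of $\{p_{j+k},a_j\}$, and its last call comes before the copy of $\{q_{j+k},z_j\}$.*

*Proof.* By (1), all calls of $P_{jk}$ are light. By Theorem 1, the path stays in the core and climbs at most one layer per call. Each call has weight at least $\Lambda$, and the total cost is less than $(L+1)\Lambda$. Thus $P_{jk}$ consists of exactly $L$ calls $c_1\prec\dots\prec c_L$. Each of them climbs one layer and has weight less than $2\Lambda$.

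An off-diagonal entry of $D$ that is less than $2\Lambda$ is the weight of a single core call of $\sigma$. By compatibility, each $c_i$ therefore joins a pair that has a core call in $\sigma$, and $w(c_i)$ is at least the least weight of a core call on this pair. Consequently, there are an index $j'$ and a forward path $\pi'$ from $a_j$ to $b_{j'}$ such that $P_{jk}$ follows $s_j,\pi',z_{j'},t_k$. Moreover,

$$w(c_1)\ge\Lambda+f_j(B),\qquad w(c_L)\ge\Lambda+g_k(j'+k),\tag{2}$$

$$w(c_2)+\dots+w(c_{L-1})\ge(L-2)\Lambda+\gamma(\pi')+C(N-1-j').\tag{3}$$

The second bound in (2) holds because $z_{j'}$ and $t_k$ have a core call only in block $j'+k$.

We next locate the path in time. The copy of $\{p_0,a_j\}$ precedes $c_1$, by Claim 1(a) and Lemma 3. Let $\beta_1$ be the largest $\beta$ for which the copy of $\{p_\beta,a_j\}$ precedes $c_1$. Similarly, the copy of $\{q_B,z_{j'}\}$ follows $c_L$. Let $\beta_2$ be the smallest $\beta$ for which the copy of $\{q_\beta,z_{j'}\}$ follows $c_L$. We claim that

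$$w(c_1)\ge\Lambda+f_j(\beta_1)\qquad\text{and}\qquad w(c_L)\ge\Lambda+g_k(\beta_2).\tag{4}$$

If $\beta_1=B$, the first bound is part of (2). Otherwise, $c_1$ and the copy of $\{p_{\beta_1+1},a_j\}$ form a temporal path from $s_j$ to $p_{\beta_1+1}$, and the bound follows from Claim 1(a). If $\beta_2=0$, the second bound follows from (2), as $g_k$ is increasing. Otherwise, the copy of $\{q_{\beta_2-1},z_{j'}\}$ and $c_L$ form a temporal path from $q_{\beta_2-1}$ to $t_k$, and the bound follows from Claim 1(b).

The copy of $\{p_{\beta_1},a_j\}$, the calls $c_2,\dots,c_{L-1}$, and the copy of $\{q_{\beta_2},z_{j'}\}$ form a temporal walk from $p_{\beta_1}$ to $q_{\beta_2}$. By Lemma 3 and Claim 1(c), this implies $\beta_1\le\beta_2$. Since $P_{jk}$ costs at most $U_{jk}$, the bounds (1), (3), and (4) give

$$f_j(\beta_1)+g_k(\beta_2)<f_j(j+k)+g_k(j+k)+K.$$

All terms are multiples of $K$, so

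$$f_j(\beta_1)+g_k(\beta_1)\ \le\ f_j(\beta_1)+g_k(\beta_2)\ \le\ f_j(j+k)+g_k(j+k).$$

The right-hand side is the unique minimum of $f_j+g_k$. Hence $\beta_1=j+k$ and both inequalities are tight. As $g_k$ is strictly increasing, also $\beta_2=j+k$.

It remains to show that $j'=j$ and $\pi'=\pi_j$. If $j'>j$, then (2) gives $w(c_L)\ge\Lambda+g_k(j+k)+K$. Together with (3) and the first bound in (4), this makes the cost of $P_{jk}$ larger than $U_{jk}$ by (1). Thus $j'\le j$. Comparing the sum of (3) and (4) with $U_{jk}$ yields

$$\gamma(\pi')+C(j-j')\le\gamma(\pi_j)<C.$$

Therefore $j'=j$ and $\gamma(\pi')\le\gamma(\pi_j)$. By the uniqueness of $\pi_j$, we have $\pi'=\pi_j$. ◁

Finally, let $e$ be one of the $m$ covered edges, and choose $j$ such that $e$ lies on $\pi_j$. By Claim 2, each of the paths $P_{j0},\dots,P_{j,N-1}$ uses a call between the endpoints of $e$, and all of them use it in the same direction. Suppose that $P_{jk}$ and $P_{jk'}$ use the same call $c$ for some $k<k'$. Then we can concatenate

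1. the copy of $\{p_{j+k'},a_j\}$,
2. the part of $P_{jk'}$ from $a_j$ up to and including $c$,
3. the part of $P_{jk}$ after $c$ up to $z_j$, and
4. the copy of $\{q_{j+k},z_j\}$.

By Claim 2, this is a temporal walk from $p_{j+k'}$ to $q_{j+k}$. By (1), its cost is less than $H+H/2+H/2+H=3H$. This contradicts Claim 1(c). Thus $\sigma'$ contains at least $N$ calls on each covered edge, and hence at least $Nm$ calls. ∎

We apply the proposition to lines in a grid.

**Lemma 5.** *For every $r\ge1$, there is a graph with layers $Z_0,\dots,Z_r$, with $2r^2(r+1)$ vertices and weights less than $r^2$, that has a path system of $r^3$ paths covering $r^4$ edges.*

**Proof.** Let $Z_i:=\{i\}\times[0,2r^2-1]$. Join $(i-1,x)$ and $(i,x+d)$ by an edge of weight $d^2$ whenever $d\in[0,r-1]$ and both vertices exist. For each $x\in[0,r^2-1]$ and $d\in[0,r-1]$, take the path

$$(0,x),\ (1,x+d),\ \dots,\ (r,x+rd).$$

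Any forward path with the same endpoints has increments $d_1,\dots,d_r$ that sum to $rd$. Its weight is $\sum_i d_i^2=rd^2+\sum_i(d_i-d)^2$, so the chosen path is the unique one of minimum weight. An edge of a chosen path determines $d$ and then $x$. Hence the $r^3$ paths are edge-disjoint and cover $r^4$ edges. ∎

**Proof of Theorem 2.** Let $r:=\lfloor(n/22)^{1/3}\rfloor\ge4$. For the graph of Lemma 5, we have

$$\nu+19N+6r+7=21r^3+2r^2+6r+7\le22r^3\le n.$$

Proposition 1 thus gives a matrix $D\in G_n$ with $\operatorname{len}(D)\ge r^3\cdot r^4=r^7$. Its entries are integers of value at most $3H$, which is polynomial in $r$. If $n\ge4\cdot10^8$, then $r\ge250$. Since $n<22(r+1)^3$, we get

$$\binom n2<242(r+1)^6\le242\cdot1.004^6\cdot r^6<250\,r^6\le r^7.\qquad∎$$

**Remark.** Theorem 2 is consistent with the dimension theorem of [3]. That theorem bounds the number of independent parameters in a product of calls. The calls counted above are not independent parameters. They are needed because they carry information at the right moment.

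## 5 Small cones

We now turn to the purity conjecture. Here we use that Theorem 1 applies to all matrices close to $D$.

**Theorem 3.** *For every $n\ge225$, there is a matrix $D\in G_n$ with finite entries such that the matrices of $G_n$ close to $D$ are covered by finitely many linear subspaces of $\mathbb R^{n\times n}$, each of dimension at most $30n^{3/2}$.*

**Proof.**

**Construction.** Let $r:=\lfloor\sqrt n\rfloor\ge15$, $L:=2r$, and $T:=\Lambda:=L+1$. We define a clocked sequence without extra guards, so that there are $3(T+L+1)=12r+6$ guards. Each of the $r$ odd layers consists of a single vertex. The remaining $n-13r-6$ vertices are spread as evenly as possible over the $r+1$ even layers. Since $14r+7\le r^2\le n\le r^2+2r$, every layer has at least one and at most $r$ vertices.

Let $E$ be the set of all pairs of vertices in consecutive layers. Then $|E|\le2r^2$. For every $i\in[1,L]$ with $i\equiv\tau\pmod2$, step $\tau$ contains a call of weight $\Lambda$ for each pair between $V_{i-1}$ and $V_i$. Let $D$ be the matrix of this sequence.

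**Intuition.** Almost all entries of the matrix belong to two core vertices in distant layers. A direct call would allow us to vary such an entry on its own, but Theorem 1 forbids that call. All these entries are therefore determined by one weight for each pair in $E$ and each tick.

**Correctness.** Let $u\in V_i$ and $v\in V_j$ with $i\ne j$, and let $d:=|i-j|$. We have $D_{uv}\le d\Lambda$. Indeed, an upward path can cross between $V_{h-1}$ and $V_h$ in step $h$. As $L$ is even, a downward path can cross between these layers in step $L+2-h$.

Let $D'\in G_n$ be close to $D$, and let $\sigma'$ be a realization of $D'$. A cheapest temporal path $P$ from $u$ to $v$ in $\sigma'$ has cost at most $d\Lambda+1/4\le H/2$. By Theorem 1, it stays in the core and changes its layer by at most one per call. Every call of $\sigma'$ has weight at least $\Lambda-1/4$, and $(d+1)(\Lambda-1/4)>d\Lambda+1/4$. Thus $P$ has exactly $d$ calls and moves monotonically through the layers. Its calls lie on pairs $e_1,\dots,e_d\in E$. By the second property of Theorem 1, their ticks satisfy $\tau_1<\dots<\tau_d$.

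For $e\in E$ and $\tau\in[0,T-1]$, let $\mu(e,\tau)$ be the least weight of a light call of $\sigma'$ on $e$ with tick $\tau$. If there is no such call, let $\mu(e,\tau):=0$. Replace each call of $P$ by a cheapest light call with the same pair and the same tick. By the first property of Theorem 1, the result is again a temporal path. As $P$ was cheapest, we obtain

$$D'_{uv}=\mu(e_1,\tau_1)+\dots+\mu(e_d,\tau_d).$$

Now let $y$ be the vector that lists

- the values $\mu(e,\tau)$, of which there are at most $2r^2(2r+1)$,
- the off-diagonal entries of $D'$ within a layer, of which there are at most $nr$, and
- the off-diagonal entries of $D'$ in the row or column of a guard, of which there are at most $2n(12r+6)$.

The number of coordinates of $y$ does not depend on $D'$ and is at most $29n^{3/2}+14n\le30n^{3/2}$. We have shown that every off-diagonal entry of $D'$ is a sum of distinct coordinates of $y$, and the diagonal entries are $0$. Hence $D'$ is the image of $y$ under a linear map with coefficients in $\{0,1\}$. There are only finitely many such maps, and their images are the required subspaces. ∎

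**Corollary 1.** *Let $n\ge4000$. Every finite polyhedral fan with support $G_n\cap\mathbb R^{n\times n}$ has a maximal cone of dimension at most $30n^{3/2}<\binom n2$. In particular, no such fan is pure or connected in codimension one.*

**Proof.** Take a maximal cone that contains the matrix $D$ of Theorem 3. The points of this cone that are close to $D$ contain a nonempty open subset of its linear span. By Theorem 3, they are covered by finitely many subspaces of dimension at most $30n^{3/2}$. So the cone has dimension at most $30n^{3/2}$. This is less than $\binom n2$, since $n-1>60\sqrt n$ for $n\ge4000$. As the fan has dimension $\binom n2$, it is not pure, and therefore it is not connected in codimension one. ∎

## 6 Conclusion

Both conjectures of Brouwer, Draisma, and Frenk fail for all sufficiently large $n$. The following questions remain.

- The maximum length in $G_n$ is now known to lie between $\Omega(n^{7/3})$ and $O(n^3)$. What is its order of growth? Our clocks have only $O(n)$ ticks, because each guard call is forced by its own entry of the matrix. Can finer clocks be forced by long paths instead?
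- Both conjectures hold for $n\le5$, and we have not tried to optimize our thresholds. What is the smallest $n$ for which each of them fails?
- How small can a maximal cone of $G_n$ be? For example, is there one of dimension $O(n\log n)$?
- Do the conjectures survive on the cones of dimension $\binom n2$? That is, are these cones connected in codimension one, and do their elements have length at most $\binom n2$?
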